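\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}

\title{\bf A DIVISIBILITY THEOREM FOR THE\\ MODULAR ELEMENTS OF A HOPF ALGEBRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finite dimensional complex Hopf algebra with modular elements
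$g\in H$ and $\alpha\in H^*$, and let $m$ be the greatest common divisor of their
orders. We prove that every prime divisor of $m$ divides $(\dim H)/m$.
In particular, if $\dim H$ is square free, then the orders of $g$ and $\alpha$ are
coprime and $\alpha(g)=1$. It follows that a self-dual Hopf algebra of square free
dimension is semisimple, whatever the number of prime factors of its dimension.
\end{abstract}

\section{Introduction}

Let $N\subset M$ be a depth 2 inclusion of II$_1$ factors. Nikshych and Vainerman
\cite{NV} described such an inclusion by a weak $C^*$-Hopf algebra, and showed that
the arithmetic of the index restricts this algebra: if $[M:N]$ is a square free
integer, it is an ordinary Kac algebra, so its antipode is an involution. Without
positivity, an irreducible depth 2 Frobenius extension is still governed by a finite
dimensional Hopf algebra $H$ \cite{KS}, but $H$ need not be semisimple and $S^2$ need
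not be the identity. Whether square free dimension forces semisimplicity in this
setting is a question of Andruskiewitsch (see \cite{BYZ}).

The answer is positive in prime dimension, by Zhu's extension \cite{Z} of a theorem of
Kac \cite{Kac}. After partial results of Ng \cite{Ng1}, \cite{Ng2}, the case of
dimension $pq$ was settled by Zhen, Liu and Yu \cite{ZLY}. Both results were extended
to finite tensor categories in \cite{EGNO} and \cite{EN}. Quasitriangular Hopf
algebras of square free dimension are treated in \cite{BYZ}.

By Radford's formula, $S^4$ is determined by two group-like elements $g\in H$ and
$\alpha\in H^*$, the modular elements. The order of each of them divides $\dim H$ by
the Nichols--Zoeller theorem. In this work we show that a prime occurring in both
orders must occur once more in the dimension: {\em if $m=\gcd(\ord g,\ord\alpha)$,
then every prime divisor of $m$ divides $(\dim H)/m$.} No assumption is made on
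the dimension of $H$ or on its coradical. The essential case is that of a prime $p$
dividing the order of the root of unity $\alpha(g)$, where we obtain $p^2\mid\dim H$.

As a consequence, a Hopf algebra of square free dimension is semisimple as soon as its
two modular elements have the same order, for instance if it is self-dual. This falls
short of a full answer to the question above. The case in which the two orders are
coprime, and not both equal to 1, is not settled here.

The paper is organized as follows.

Section 2 (Preliminaries) collects the facts on integrals and freeness that we use.

In Section 3 we let a cyclic permutation act on the semi-invariant multilinear forms
on an $H$-module. This is a version of the rotation underlying the higher
Frobenius--Schur indicators \cite{KSZ}, \cite{NS}, and its use without a pivotal
structure goes back to Shimizu \cite{Sh}. Congruences between the traces of a rotation
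and of its powers were used in \cite{KSZ} to prove Cauchy's theorem for semisimple
Hopf algebras. We combine them with the fact that $H$ is defined over a finitely
generated field, which gives congruences modulo arbitrarily high prime powers.

In Section 4 we deduce that the traces of certain inner automorphisms of $H$ differ
from their Galois conjugates by algebraic units. For formal codegrees of fusion
categories this property is due to Ostrik \cite{O}.

The main theorem is proved in Section 5. When the prime is odd we twist the rotation
by a square root of a power of $\alpha$, as in the ribbon criterion of Kauffman and
Radford \cite{KR}. The resulting linear relation between reciprocals of traces leads
to a norm estimate of the kind used in (\cite{EGNO}, Proposition 4.4).

Finally, Section 6 contains the applications to square free dimension.

\section{Preliminaries}

Throughout, $H$ is a Hopf algebra over $\C$ of finite dimension $n$, with counit $\eps$
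and antipode $S$. We write $\Delta(x)=x\1\otimes x\2$. The groups of group-like
elements are $G(H)$ and $G(H^*)$; the latter consists of the characters of $H$.

For $h\in G(H)$ and $\beta\in G(H^*)$ put
$$
(\Ad h)(x)=hxh^{-1},\qquad
C_\beta(x)=\beta^{-1}(x\1)\,x\2\,\beta(x\3),\qquad
A_\beta(x)=x\1\,\beta(x\2).
$$
The maps $\Ad h$ and $C_\beta$ are Hopf algebra automorphisms. They commute with each
other and with $S^2$, and both $C_\beta$ and $S^2$ fix every element of $G(H)$. The
map $A_\beta$ is an algebra automorphism, and $A_\beta(h)=\beta(h)h$.

Let $\Lambda\in H$ be a non-zero left integral and $\lambda\in H^*$ a non-zero right
integral. Then $\lambda(\Lambda)\neq0$, and the form $(x,y)\mapsto\lambda(xy)$ is
non-degenerate. The {\em modular elements} $\alpha\in G(H^*)$ and $g\in G(H)$ are
defined by
$$
\Lambda x=\alpha(x)\Lambda,\qquad x\1\lambda(x\2)=\lambda(x)g .
$$
We use the following theorems.

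\begin{enumerate}
\item[(1)] (Radford \cite{R1}, \cite{R2}.) One has $S^4=\Ad g\circ C_\alpha$, so $S$
has finite order. If $\alpha=\eps$, then $\lambda(xy)=\lambda(S^2(y)x)$.
\item[(2)] (Nichols and Zoeller \cite{NZ}.) Let $G\subset G(H)$ be a subgroup. Every
left coideal of $H$ stable under left multiplication by $G$ is a free $\C G$-module.
In particular $|G|$ divides $n$.
\item[(3)] (Larson and Radford \cite{LR}.) $H$ is semisimple if and only if
$\Tr(S^2)\neq0$.
\end{enumerate}

\begin{lemma}\label{coinv}
Let $G\subset G(H)$ be a subgroup and let $\gamma\in G(H^*)$ have prime order $p$.
If $\gamma|_G=1$, then $p|G|$ divides $n$.
\end{lemma}

\begin{proof}
Under the action $f\rightharpoonup x=x\1f(x\2)$, the space $H$ is a free $H^*$-module
of rank one. By (2), applied to $H^*$, it is free over the group algebra of
$\langle\gamma\rangle$. Hence the fixed space of $A_\gamma$ has dimension $n/p$.
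This space is a left coideal and a subalgebra containing $G$, so $|G|$ divides $n/p$
by (2).
\end{proof}

Choose a basis of $H$. Let $F\subset\C$ be the field generated by the structure
constants, the coordinates of the elements of $G(H)$ and $G(H^*)$, and the $n$-th
roots of unity. Since $F$ is finitely generated,
$$
K=F\cap\overline{\Q}
$$
is a number field. If an operator of finite order is defined over $F$, then its
characteristic polynomial lies in $K[t]$.

Let $G\subset G(H)$ be a cyclic subgroup. We denote by $R(G)=\Z[\widehat G]$ its ring
of virtual characters, viewed as functions on $G$, and put
$$
\langle v\rangle=\frac1{|G|}\sum_{h\in G}v(h),\qquad v^{[j]}(h)=v(h^j).
$$
Thus $\langle v\rangle$ is the coefficient of the trivial character in $v$.
For a $G$-module $W$ let $\Ind W=H\otimes_{\C G}W$. For every $H$-module $U$ there is
the standard isomorphism
\begin{equation}\label{tensor}
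\Ind(W\otimes U)\cong(\Ind W)\otimes U,\qquad
x\otimes w\otimes u\mapsto(x\1\otimes w)\otimes x\2u .
\end{equation}

\section{Rotation of semi-invariant forms}

Fix $\beta\in G(H^*)$ and put
$$
\psi_\beta=S^{-2}\circ C_\beta .
$$
This is a Hopf algebra automorphism of finite order which fixes $G(H)$ pointwise.

\begin{definition}
A {\em $\beta$-pair} $(U,\Phi)$ consists of a finite dimensional $H$-module $U$ and a
linear map $\Phi:U\to U$ of finite order such that
$$
\Phi(xu)=\psi_\beta(x)\Phi(u),\qquad x\in H,\ u\in U.
$$
For $k\geq1$ let $V_k(U)$ be the space of linear forms $f$ on $U^{\otimes k}$ with
$f(xy)=\beta(x)f(y)$ for all $x\in H$ and $y\in U^{\otimes k}$. The {\em rotation} is
$$
(Ef)(u_1\otimes\dots\otimes u_k)=f(\Phi u_k\otimes u_1\otimes\dots\otimes u_{k-1}).
$$
\end{definition}

Direct sums and tensor products of $\beta$-pairs are $\beta$-pairs. If $W$ is a
$G$-module and $\Phi_W$ is a $G$-linear automorphism of finite order, then
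$(\Ind W,\psi_\beta\otimes\Phi_W)$ is a $\beta$-pair. The isomorphism (\ref{tensor})
respects these structures, because $\psi_\beta$ is a coalgebra map.

\begin{lemma}\label{rotation}
\begin{enumerate}
\item[(i)] $E$ maps $V_k(U)$ to itself, and $E^kf=f\circ\Phi^{\otimes k}$.
\item[(ii)] If $k=lM$, then $V_k(U)=V_l(U^{\otimes M})$, and $E^M$ is the rotation of
the pair $(U^{\otimes M},\Phi^{\otimes M})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in V_k(U)$, $u\in U$ and $y\in U^{\otimes(k-1)}$. Since
$u\otimes xy=x\2\cdot(S^{-1}(x\1)u\otimes y)$, we have
$$
f(u\otimes xy)=\beta(x\2)\,f(S^{-1}(x\1)u\otimes y).
$$
Therefore
\begin{align*}
(Ef)(x\1y\otimes x\2u)
&=f(\psi_\beta(x\2)\Phi u\otimes x\1y)\\
&=f\big(S^{-1}(x\1)\beta(x\2)\psi_\beta(x\3)\Phi u\otimes y\big).
\end{align*}
By the definition of $\psi_\beta$,
$$
S^{-1}(x\1)\beta(x\2)\psi_\beta(x\3)=S^{-1}(x\1)S^{-2}(x\2)\beta(x\3)=\beta(x)1,
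$$
so $Ef\in V_k(U)$. The remaining statements follow by iterating the formula for $E$.
\end{proof}

In particular $E$ has finite order. If $U$ and $\Phi$ are defined over $F$, then so are
$V_k(U)$ and $E$.

\begin{lemma}\label{divisible}
Let $p$ be a prime, and let $E$ be an operator of finite order, defined over $F$, on a
space $V$. If the order of every eigenvalue of $E$ is divisible by $p^{s+1}$, then
$p^s$ divides $[K:\Q]\dim V$.
\end{lemma}

\begin{proof}
The characteristic polynomial of $E$ is a product of irreducible polynomials over $K$.
The degree of each is $[K(z):K]$ for some eigenvalue $z$. Now
$[K(z):K]\,[K:\Q]$ is a multiple of $[\Q(z):\Q]$, which is a multiple of $p^s$.
\end{proof}

For the rest of this section take $\beta=\eps$, and let $N$ be the order of $S^2$.
Fix a prime $r$ which does not divide $N$ and is unramified in $K$. An operator $E$ of
finite order has a unique factorization into two powers of itself, one of $r$-power
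order and one of order prime to $r$. We denote the first by $E_{(r)}$. For an
$\eps$-pair $(U,\Phi)$ with $\Phi^N=\id$ put
$$
\nu(U)=\Tr\big(E_{(r)}\,|\,V_r(U)\big).
$$

\begin{lemma}\label{congruence}
\begin{enumerate}
\item[(i)] $\nu$ is additive on direct sums, and does not change if $\Phi$ is
multiplied by an $N$-th root of unity.
\item[(ii)] If $(U,\Phi)$ is defined over $F$, then for every $s\geq0$ the number
$\nu(U^{\otimes r^s})$ is an integer and
$$
\nu(U^{\otimes r^s})\equiv\dim V_{r^{s+1}}(U)\pmod{r^{s+1}}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $V_r(U)$ we have $E^{rN}=\id$, so $E_{(r)}=E^c$ with $c\equiv1\pmod r$ and
$N\mid c$. This gives the second assertion. The space $V_r(U\oplus U')$ is a direct
sum indexed by the words of length $r$ in $U$ and $U'$, and $E^c$ shifts these words
cyclically by one step. Only the two constant words are fixed, which gives additivity.

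(ii) Put $M=r^s$ and consider $E$ on $V=V_{rM}(U)$. Then $E_{(r)}^{\,rM}=\id$, and
Lemma~\ref{rotation}(ii) gives
$$
\nu(U^{\otimes M})=\Tr\big(E_{(r)}^{\,M}\,|\,V\big).
$$
As $r$ is unramified in $K$, the cyclotomic polynomial of order $rM$ is irreducible
over $K$. Hence all primitive $rM$-th roots of unity are eigenvalues of $E_{(r)}$ with
the same multiplicity $\mu\geq0$. There are $(r-1)M$ such roots, and the sum of their
$M$-th powers is $-M$. The $M$-th power of every other eigenvalue is 1. Thus the trace
equals
$$
\dim V-\mu(r-1)M-\mu M=\dim V-\mu rM. \qedhere
$$
\end{proof}

\section{Traces of inner automorphisms}

In this section $G\subset G(H)$ is a cyclic subgroup, and we assume that some
$\chi\in G(H^*)$ is faithful on $G$. Put
$$
b(h)=\frac{1}{|G|}\Tr(\Ad h),\qquad h\in G.
$$

\begin{lemma}\label{character}
If a $G$-module $W$ has character $w$, then the restriction of $\Ind W$ to $G$ has
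character $bw$. In particular $b$ is the character of a $G$-module of dimension
$n/|G|$.
\end{lemma}

\begin{proof}
Let $L_h$ and $R_h$ be left and right multiplication by $h$. For $h,h'\in G$ we have
$$
A_\chi L_hR_{h'}A_\chi^{-1}=\chi(hh')L_hR_{h'},
$$
so $\Tr(L_hR_{h'})=0$ unless $h'=h^{-1}$. We may assume that $w=\eta\in\widehat G$.
Then $\Ind W\cong He_\eta$, where $e_\eta=|G|^{-1}\sum_{h'}\eta(h')^{-1}h'$, and the
trace of $h$ on this module is $\Tr(L_hR_{e_\eta})=\eta(h)b(h)$.
\end{proof}

\begin{proposition}\label{units}
Suppose that $b(h)\neq0$ for all $h\in G$. Then $b^{[j]}/b\in R(G)$ for every integer
$j$ prime to $|G|$. In particular, $b(h^j)/b(h)$ is an algebraic integer for all
$h\in G$.
\end{proposition}

\begin{proof}
The number $\delta=\prod_hb(h)$ is the determinant of multiplication by $b$ on $R(G)$,
so it is a non-zero integer. By Dirichlet's theorem there is a prime
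$r\equiv j\pmod{|G|}$ which is unramified in $K$ and does not divide $N\delta|G|$.
Put $\mathcal R=R(G)\otimes\Z_r$. The element $b$ is invertible in $\mathcal R$.

We use the function $\nu$ attached to $r$. For $\eta\in\widehat G$ let
$$
\ell(\eta)=\nu(\Ind\eta,\ S^{-2}\otimes\id).
$$
This is an integer by Lemma~\ref{congruence}(ii) with $s=0$. Extend $\ell$ linearly to
$\mathcal R$. Let $W$ be a $G$-module with character $w$ and with a $G$-linear
automorphism $\Phi_W$ such that $\Phi_W^N=\id$. Then $W$ is a sum of lines stable under
$G$ and $\Phi_W$, so Lemma~\ref{congruence}(i) gives
\begin{equation}\label{ell}
\nu(\Ind W,\ S^{-2}\otimes\Phi_W)=\ell(w).
\end{equation}

Now take $\Phi_W=\id$ and $U=\Ind W$. This pair is defined over $F$, and the character
of $U$ on $G$ is $u=bw$. By (\ref{tensor}), the pair $U^{\otimes M}$ is induced from
$W\otimes U^{\otimes(M-1)}$, whose character is $u^M/b$. Equation (\ref{ell}) and
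Frobenius reciprocity give
$$
\nu(U^{\otimes M})=\ell(u^M/b),\qquad \dim V_{k}(U)=\langle u^{k}/b\rangle .
$$
So Lemma~\ref{congruence}(ii) becomes
\begin{equation}\label{cong}
\ell\big(u^{r^s}/b\big)\equiv\big\langle u^{r^{s+1}}/b\big\rangle\pmod{r^{s+1}} .
\end{equation}

The map $v\mapsto v^{[r]}$ is an automorphism of $\mathcal R$, and
$v^{[r]}\equiv v^r$ modulo $r\mathcal R$. Let $f$ be the order of $r$ modulo $|G|$.
Then $v^{r^f}\equiv v$ modulo $r\mathcal R$, so the limit
$$
\omega(v)=\lim_{i\to\infty}v^{r^{fi}}
$$
exists in $\mathcal R$. It is congruent to $v$ and depends only on the class of $v$
modulo $r\mathcal R$. Consequently $\omega(v)^r=\omega(v^r)=\omega(v)^{[r]}$.
Passing to the limit in (\ref{cong}) along $s=fi$, we find that
\begin{equation}\label{exact}
\ell(v/b)=\langle v^{[r]}/b\rangle
\end{equation}
for $v=\omega(bw)$.

The characters $w$ of $G$-modules represent every class of $\mathcal R/r\mathcal R$.
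Since $b$ is invertible, so do the elements $\omega(bw)$. By Nakayama's lemma these
elements span $\mathcal R$ over $\Z_r$. Both sides of (\ref{exact}) are linear in $v$,
so (\ref{exact}) holds for all $v\in\mathcal R$. Taking $v=b\eta$ we obtain
$$
\big\langle\eta^r\,b^{[r]}/b\big\rangle=\ell(\eta)\in\Z,\qquad\eta\in\widehat G .
$$
As $\eta^r$ runs over $\widehat G$, these numbers are all the coefficients of
$b^{[r]}/b\in\Q[\widehat G]$. Hence $b^{[j]}/b=b^{[r]}/b$ lies in $R(G)$.
\end{proof}

\section{Common prime divisors of the orders of the modular elements}

Let $p$ be a prime. Write $g=g_pg'$ and $\alpha=\alpha_p\alpha'$, where $g_p$ and
$\alpha_p$ are the $p$-parts of $g$ and $\alpha$. In the next two lemmas we assume that
for some $a\geq1$
\begin{equation}\label{hyp}
\ord g_p=\ord\alpha_p=p^a,\qquad p^{a+1}\nmid n,
\end{equation}
and we put $G=\langle g_p\rangle$. Note that $\alpha$ and $\alpha_p$ agree on $G$.

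\begin{lemma}\label{unit at p}
The character $\alpha$ is faithful on $G$. If $\mathfrak p$ is the prime of
$\Q(e^{2\pi i/p^a})$ above $p$, then for all $h\in G$
$$
b(h)\equiv n/p^a\not\equiv0\pmod{\mathfrak p}.
$$
\end{lemma}

\begin{proof}
If $\alpha_p$ is not faithful on $G$, then $\gamma=\alpha_p^{p^{a-1}}$ has order $p$ and
is trivial on $G$. Lemma~\ref{coinv} then contradicts (\ref{hyp}). So Section 4 applies
with $\chi=\alpha$. By Lemma~\ref{character}, $b(h)$ is a sum of $n/p^a$ roots of unity
of $p$-power order, and each of them is congruent to 1.
\end{proof}

\begin{lemma}\label{relation}
Suppose that $p$ is odd, and let $2c\equiv1\pmod p$. If $t\in G$ has order $p$, then
$$
\sum_{j=0}^{p-1}\frac{\alpha(t)^{-cj}}{b(t^j)}=0 .
$$
\end{lemma}

\begin{proof}
Let $d\equiv c\pmod p$ and $\beta=\alpha_p^{\,d}$. Let $e=|G|^{-1}\sum_{h\in G}h$, and
consider the $\beta$-pair
$$
X=He\cong\Ind\C,\qquad\Phi=\psi_\beta|_X .
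$$
It is defined over $F$.

Put $\gamma=\alpha^{-1}\beta^2=(\alpha')^{-1}\alpha_p^{2d-1}$. Radford's formula gives
$\psi_\beta^2=\Ad(g^{-1})\circ C_\gamma$. The automorphism
$$
\Theta=\Ad(g')^{-1}\circ C_\gamma
$$
preserves $X$. Its order is not divisible by $p^a$, because $p$ divides $2d-1$. Since
$eg_p=e$, we have
$$
\Phi^2(x)=g_p^{-1}\Theta(x),\qquad x\in X.
$$
The element $g_p^{-1}$ acts diagonally on $X^{\otimes k}$. Hence
Lemma~\ref{rotation}(i) yields
$$
E^{2k}f=\beta(g_p)^{-1}\,f\circ\Theta^{\otimes k},\qquad f\in V_k(X).
$$
By Lemma~\ref{unit at p} the scalar $\beta(g_p)$ has order $p^a$. So every eigenvalue of
$E^{2k}$ has order divisible by $p^a$.

Take $k=p^s$. Then every eigenvalue of $E$ on $V_{p^s}(X)$ has order divisible by
$p^{s+1}$. By Lemma~\ref{divisible},
\begin{equation}\label{limit}
\dim V_{p^s}(X)\longrightarrow0\quad\mbox{in }\Z_p\mbox{ as }s\to\infty .
\end{equation}
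On the other hand $X^{\otimes k}\cong\Ind(X^{\otimes(k-1)})$ by (\ref{tensor}), so that
$$
\dim V_{p^s}(X)=\frac1{|G|}\sum_{h\in G}\beta(h)^{-1}\,b(h)^{p^s-1}.
$$
By Lemma~\ref{unit at p}, each $b(h)/b(1)$ is congruent to 1 modulo $\mathfrak p$.
Therefore all the sequences $b(h)^{p^s}$ have the same non-zero $\mathfrak p$-adic
limit, namely the Teichm\"uller representative of $b(1)$. Comparing with (\ref{limit}),
we get
$$
\sum_{h\in G}\frac{\alpha(h)^{-d}}{b(h)}=0 .
$$

Add these identities over the $p^{a-1}$ residues $d$ modulo $p^a$ which are congruent to
$c$ modulo $p$. As $\alpha$ is faithful on $G$, the sum $\sum_d\alpha(h)^{-d}$ equals
$p^{a-1}\alpha(h)^{-c}$ if $h^p=1$, and vanishes otherwise. This gives the stated
relation.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $H$ be a finite dimensional complex Hopf algebra with modular elements $g$ and
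$\alpha$, and let $m=\gcd(\ord g,\ord\alpha)$. Then every prime divisor of $m$ divides
$(\dim H)/m$.
\end{theorem}

\begin{proof}
Suppose that a prime $p$ divides $m$ but not $n/m$, and let $p^a$ be the $p$-part of $m$.
Then $p^a$ is also the $p$-part of $n$. The orders of $g$ and $\alpha$ divide $n$, so
(\ref{hyp}) holds. Let $t\in G$ have order $p$. By Lemma~\ref{unit at p},
$$
\alpha(t)\neq1,\qquad b(h)\neq0\ \mbox{ for all }h\in G .
$$

Assume first that $p=2$, so that $\alpha(t)=-1$. The functional $\lambda\circ\Ad t$ is a
right integral, hence a multiple of $\lambda$. Since $t\Lambda t^{-1}=-\Lambda$, it
equals $-\lambda$. The non-degenerate form $\lambda(xy)$ therefore vanishes on each of
the two eigenspaces of the involution $\Ad t$, and puts them in duality. Thus
$\Tr(\Ad t)=0$, which contradicts $b(t)\neq0$.

Now let $p$ be odd. Multiplying the relation of Lemma~\ref{relation} by $b(t)$, we get
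$$
\frac{b(t)}{b(1)}=-\sum_{j=1}^{p-1}\alpha(t)^{-cj}\,\frac{b(t)}{b(t^j)} .
$$
For $1\leq j<p$ we can write $t=(t^j)^i$ with $i$ prime to $p$. So the right hand side is
an algebraic integer by Proposition~\ref{units}.

Hence $b(t)/b(1)$ is a non-zero algebraic integer. Its Galois conjugates are the numbers
$b(t^j)/b(1)$, and these have absolute value at most 1 because $b$ is a character. Their
product is a non-zero integer, so all of them have absolute value 1. In particular
$|\Tr(\Ad t)|=n$.

The eigenvalues of $\Ad t$ are roots of unity, and one of them is 1. It follows that
$\Ad t=\id$. But then
$$
\Lambda=t\Lambda=\Lambda t=\alpha(t)\Lambda,
$$
which contradicts $\alpha(t)\neq1$.
\end{proof}

\begin{corollary}\label{anomaly}
If a prime $p$ divides the order of the root of unity $\alpha(g)$, then $p^2$ divides
$\dim H$.
\end{corollary}

\begin{proof}
The order of $\alpha(g)$ divides both $\ord g$ and $\ord\alpha$.
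\end{proof}

\section{Hopf algebras of square free dimension}

\begin{corollary}\label{coprime}
If $\dim H$ is square free, then the orders of $g$ and $\alpha$ are coprime, and
$\alpha(g)=1$.
\end{corollary}

\begin{proof}
The square of any common prime divisor of the two orders would divide $\dim H$, by
Theorem~\ref{main}.
\end{proof}

The next lemma is known (cf.\ \cite{Ng1}). We include the short argument.

\begin{lemma}\label{four}
If $g=1$, $\alpha=\eps$ and $H$ is not semisimple, then $4$ divides $\dim H$.
\end{lemma}

\begin{proof}
We have $S^4=\id$ and $\Tr(S^2)=0$, so the $(-1)$-eigenspace $H_-$ of $S^2$ has dimension
$n/2$. The identity $\lambda(xy)=\lambda(S^2(y)x)$ shows that $\lambda\circ S^2=\lambda$.
Hence the two eigenspaces of $S^2$ are orthogonal for the form $\lambda(xy)$. The same
identity shows that this form is skew-symmetric on $H_-$. It is non-degenerate there, so
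$n/2$ is even.
\end{proof}

\begin{theorem}\label{selfdual}
Let $H$ be a complex Hopf algebra of square free dimension. If the orders of $g$ and
$\alpha$ have the same prime divisors, then $H$ is semisimple. In particular, $H$ is
semisimple if it is isomorphic to $H^*$.
\end{theorem}

\begin{proof}
By Corollary~\ref{coprime} both orders equal 1, and Lemma~\ref{four} applies. The modular
elements of $H^*$ are those of $H$ with their roles exchanged, up to inversion. So the two
orders coincide when $H\cong H^*$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The Taft algebra of dimension $p^2$ has $\ord g=\ord\alpha=p$, and $\alpha(g)$
has order $p$. So the exponent 2 in Corollary~\ref{anomaly} cannot be increased. We do not
know whether $m^2$ always divides $\dim H$. Theorem~\ref{main} gives this when $m$ is square
free.
\item[(ii)] By Corollary~\ref{coprime} and Lemma~\ref{four}, a non-semisimple Hopf algebra
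of square free dimension would have modular elements of coprime orders, at least one of them
non-trivial. For a prime dividing only one of the two orders, the scalar $\beta(g_p)$ in the
proof of Lemma~\ref{relation} equals 1, and that proof yields no relation. This is the case
left open.
\end{enumerate}
\end{remark}

\begin{thebibliography}{EGNO}

\bibitem[BYZ]{BYZ} J.~Bao, Z.~Yu, Y.~Zheng, {\em On quasi-triangular Hopf algebras of
square-free dimensions}, arXiv:2611.25676.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik, {\em Tensor categories
of prime Frobenius--Perron dimension}, arXiv:2612.45644.

\bibitem[EN]{EN} P.~Etingof, D.~Nikshych, {\em Tensor categories of Frobenius--Perron
dimension $pq$}, arXiv:2612.48448.

\bibitem[K]{Kac} G.~I.~Kac, {\em Certain arithmetic properties of ring groups}, Funct.
Anal. Appl. {\bf 6} (1972), 158--160.

\bibitem[KS]{KS} L.~Kadison, K.~Szlach\'anyi, {\em Bialgebroid actions on depth two
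extensions and duality}, Adv. Math. {\bf 179} (2003), 75--121.

\bibitem[KSZ]{KSZ} Y.~Kashina, Y.~Sommerh\"auser, Y.~Zhu, {\em On higher Frobenius--Schur
indicators}, Mem. Amer. Math. Soc. {\bf 181} (2006), no.~855.

\bibitem[KR]{KR} L.~Kauffman, D.~Radford, {\em A necessary and sufficient condition for a
finite-dimensional Drinfel'd double to be a ribbon Hopf algebra}, J. Algebra {\bf 159}
(1993), 98--114.

\bibitem[LR]{LR} R.~Larson, D.~Radford, {\em Finite dimensional cosemisimple Hopf algebras
in characteristic 0 are semisimple}, J. Algebra {\bf 117} (1988), 267--289.

\bibitem[Ng1]{Ng1} S.-H.~Ng, {\em Hopf algebras of dimension $2p$}, Proc. Amer. Math. Soc.
{\bf 133} (2005), 2237--2242.

\bibitem[Ng2]{Ng2} S.-H.~Ng, {\em Hopf algebras of dimension $pq$, II}, J. Algebra
{\bf 319} (2008), 2772--2788.

\bibitem[NS]{NS} S.-H.~Ng, P.~Schauenburg, {\em Higher Frobenius--Schur indicators for
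pivotal categories}, Contemp. Math. {\bf 441} (2007), 63--90.

\bibitem[NZ]{NZ} W.~Nichols, M.~B.~Zoeller, {\em A Hopf algebra freeness theorem}, Amer. J.
Math. {\bf 111} (1989), 381--385.

\bibitem[NV]{NV} D.~Nikshych, L.~Vainerman, {\em A characterization of depth 2 subfactors
of II$_1$ factors}, J. Funct. Anal. {\bf 171} (2000), 278--307.

\bibitem[O]{O} V.~Ostrik, {\em On formal codegrees of fusion categories}, Math. Res. Lett.
{\bf 16} (2009), 895--901.

\bibitem[R1]{R1} D.~Radford, {\em The order of the antipode of a finite dimensional Hopf
algebra is finite}, Amer. J. Math. {\bf 98} (1976), 333--355.

\bibitem[R2]{R2} D.~Radford, {\em The trace function and Hopf algebras}, J. Algebra
{\bf 163} (1994), 583--622.

\bibitem[Sh]{Sh} K.~Shimizu, {\em The pivotal cover and Frobenius--Schur indicators},
J. Algebra {\bf 428} (2015), 357--402.

\bibitem[ZLY]{ZLY} X.~Zhen, G.~Liu, J.~Yu, {\em Hopf algebras of dimension $pq$ are
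trivial}, arXiv:2611.39864.

\bibitem[Z]{Z} Y.~Zhu, {\em Hopf algebras of prime dimension}, Internat. Math. Res. Notices
(1994), no.~1, 53--59.

\end{thebibliography}

\end{document}
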